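\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\bf\Large The vertices of the two-part simple modules\\
\smallskip for the symmetric and alternating groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine the vertices of the simple $\Sy_n$-modules $D^{(n-r,r)}$, and of
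their constituents for $\Al_n$, for all $n$ and $r$ and in every prime
characteristic, leaving aside only the basic spin modules in characteristic $2$.
In characteristic $2$ and even degree we also determine the sources.
\end{abstract}

\section{Introduction and result}

A vertex of a simple module of a finite group lies in a defect group of its
block, and by Kn\"orr's Theorem \cite{K} the two agree if the defect group is
abelian. For non-abelian defect groups there is no general description, not
even for the symmetric group $\Sy_n$ and the alternating group $\Al_n$.

Let $F$ be an algebraically closed field of characteristic $p>0$. The vertices
of the natural simple $F\Sy_n$-module $D^{(n-1,1)}$ go back to M\"uller and
Zimmermann \cite{MZ}. Danz and M\"uller \cite{DM} completed their proof, and
found the vertices and sources of the natural simple $F\Al_n$-module for $p=2$.
Also for $p=2$, Danz and Erdmann \cite{DE} determined the vertices of
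$D^{(n-2,2)}$, and Danz and K\"ulshammer \cite{DK} treated the basic spin
modules, that is, the $D^{(\lambda_1,\lambda_2)}$ with
$\lambda_1-\lambda_2\in\{1,2\}$. For odd $p$, partial results on two-part
partitions are due to Danz \cite{D}, and the hook partitions were finished by
Danz and Giannelli \cite{DG}. Here we deal with all two-part partitions other
than those labelling basic spin modules.

\medskip
Let $\lambda=(\lambda_1,\lambda_2)$ be a partition of $n\geq 2$, where
$\lambda_2=0$ is allowed. Let $q=p^{a+1}$ be the least power of $p$ not dividing
$\lambda_1-\lambda_2+1$. Let $\kappa=(\kappa_1,\kappa_2)$ be the $q$-core and $w$
the $q$-weight of $\lambda$. Using $p$-adic expansions, put
$$\kappa_1-\kappa_2=\sum_{i=0}^a\mu_ip^i,\qquad
\kappa_2=\sum_{i=0}^a\rho_ip^i,\qquad c_i:=\mu_i+2\rho_i.$$

\begin{thm}\label{thm:main}
If $p=2$, suppose that $\lambda_1-\lambda_2\geq 3$. Let $Q$ be a Sylow
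$p$-subgroup of the Young subgroup
$$\Sy_{qw}\times\prod_{i=0}^a(\Sy_{p^i})^{c_i}\leq\Sy_n.$$
\begin{enumerate}
\item[(i)] The group $Q$ is a vertex of $D^\lambda$.
\item[(ii)] Unless $p=2$ and $\lambda=(5,1)$, the group $Q\cap\Al_n$ is a vertex
of every simple summand of $\res_{\Al_n}(D^\lambda)$.
\item[(iii)] Let $p=2$, let $n$ be even and $\lambda\neq(5,1)$. Then $D^\lambda$
restricts indecomposably to the elementary abelian group
$(\Sy_2)^{n/2}\cap\Al_n$. Both $D^\lambda$ and $\res_{\Al_n}(D^\lambda)$ have
Sylow $2$-subgroups as vertices, and their restrictions to these as sources.
\end{enumerate}
\end{thm}

\begin{rem}
(a) For $p=2$ and $\lambda=(n-1,1)$, the group $Q$ is a Sylow subgroup of $\Sy_n$
or of $\Sy_{n-3}$, according as $n$ is even or odd. This is the case treated in
\cite[Thm. 1.1]{DM}. The exception $\lambda=(5,1)$ is settled there: the vertex
is a Sylow subgroup for $\Sy_6$, and is $(\Sy_2)^3\cap\Al_6$ for $\Al_6$. For
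$p=2$, all the modules in the theorem remain simple on $\Al_n$, by \cite{B}.

\medskip
(b) The $p$-core of $\lambda$ is $\kappa$ if $a=0$, and is $(p-1+\rho_0,\rho_0)$
otherwise. In both cases it has size $c_0$. Hence \emph{the vertices of
$D^\lambda$ are the defect groups of its block if and only if $c_i<p$ for
$i=1,\ldots,a$}. This holds in particular whenever
$p\nmid\lambda_1-\lambda_2+1$.

\medskip
(c) In general, the proof yields a source of the form $S\boxtimes F$, where $S$
is a summand of the restriction of an explicit $F\Sy_{qw}$-module $N(\lambda)$
to a Sylow subgroup. Outside case (iii) we do not determine $S$.
\end{rem}

Section \ref{sec:prep} collects the tools, which come from Green's
Indecomposability Theorem, used much as in \cite{DM}, from the Brauer
construction \cite{Br}, and from tilting modules for $\SL_2$. In Section
\ref{sec:red} we show that $D^\lambda$ is relatively $Q$-projective, and find a
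Brauer quotient which lowers $a$ by one. The case $a=0$ is treated in Sections
\ref{sec:odd} and \ref{sec:even}. For $p=2$ the induction on $a$ may run into a
basic spin module, which leaves two further cases for Section \ref{sec:small}.
Section \ref{sec:proof} completes the proof. Modules are finite-dimensional left
modules, and \cite[Ch. 4]{NT} is our reference for vertices.

\section{Sylow subgroups and tilting modules}\label{sec:prep}

\begin{rem}
(a) In $\Sy_{pk}$ let $g_i:=((i-1)p+1,\ldots,ip)$ and
$B:=\langle g_1,\ldots,g_k\rangle$. The group $\Sy_k$ permutes the supports of
the $g_i$, and we choose Sylow $p$-subgroups $P_n\leq\Sy_n$ with
$P_{pk}=B\rtimes P_k$. For $J\subseteq\{1,\ldots,k\}$ put
$$B_J:=\langle g_i\mid i\in J\rangle,\qquad t_i:=g_i-1,\qquad
t_J:=\prod_{i\in J}t_i,\qquad \nu_J:=t_J^{p-1}=\sum_{g\in B_J}g.$$
We view $FB_J$ as an $FB$-module via the projection $B\to B_J$. For $p=2$ put
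$B':=B\cap\Al_{2k}$ and $Q_{2k}:=P_{2k}\cap\Al_{2k}=B'\rtimes P_k$.

\medskip
(b) Call an $FG$-module \emph{full} if it has an indecomposable summand whose
vertices are Sylow $p$-subgroups of $G$. This can be tested on a Sylow subgroup.
If an indecomposable module is full on restriction to a $p$-subgroup $R$, then
$R$ lies in one of its vertices. The Brauer quotient of a module $X$ is
$X(R):=X^R/\sum_{R_1<R}\Tr_{R_1}^R(X^{R_1})$.
\end{rem}

\begin{rem}\label{rem:green}
Let $A$ be a normal subgroup of a $p$-group $P$, and let $U$ be an indecomposable
$FP$-module which is not full. By Green's Theorem, $U\cong\ind_R^P(U_1)$ for some
maximal subgroup $R<P$. Mackey's formula gives two cases.

(a) If $A\not\leq R$, then $\res_A(U)$ is induced from $A\cap R$. So it is not
full, and $U(A)=0$.

(b) If $A\leq R$, then $\res_A(U)$ is a sum of $p$ conjugates of $\res_A(U_1)$.
So every $P$-stable indecomposable summand has multiplicity divisible by $p$.
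Moreover, $U(A)\cong\ind_{R/A}^{P/A}(U_1(A))$.
\end{rem}

Applying this to the summands of a module, we obtain the following.

\begin{lemma}\label{lem:full}
Let $A$ be a normal subgroup of a $p$-group $P$. An $FP$-module $X$ is full if
\begin{enumerate}
\item[(i)] $\res_A(X)$ has a $P$-stable indecomposable summand with vertex $A$
and multiplicity $1$, or
\item[(ii)] $X(A)$ is a full $F[P/A]$-module.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:der}
Let $\xi:B\to\mathbb{F}_p$ be a non-zero homomorphism, and let $U$ be an
indecomposable, relatively $\ker(\xi)$-projective $FB$-module. Then the
annihilator of $U$ is stable under the derivation
$\partial_\xi:g\mapsto\xi(g)g$ of $FB$.
\end{lemma}

\begin{proof}
Write $B=\ker(\xi)\times C_p$. Then $U\cong U_1\boxtimes FC_p$. Its annihilator
is generated by elements of $F[\ker(\xi)]$, and $\partial_\xi$ kills these.
\end{proof}

\begin{rem}\label{rem:tilt}
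Let $V$ be the natural module for $\SL_2=\SL_2(F)$. Write $\Delta(m)$ and $T(m)$
for the Weyl module and the indecomposable tilting module of highest weight $m$.
Let $\St:=T(p-1)$, and let $X^{[1]}$ be the Frobenius twist of $X$. For a tilting
module $X$, let $\Phi_m(X)$ be $\Hom_{\SL_2}(T(m),X)$ modulo the maps which are
not split injective. Then $\Phi_m$ is an additive functor, and $\dim\Phi_m(X)$
is the multiplicity of $T(m)$ in $X$. We use the following standard facts; see
\cite[II.7, II.10.5, II.E]{Ja} for (a)--(d), and \cite{E1} for (e).

\medskip
(a) Tilting modules are self-dual and closed under tensor products, and
extensions between them split. Modules with all weights at most $p-1$ are
semisimple and tilting. The indecomposable summands of the modules
$\St\otimes X$, for $X$ tilting, are the $T(m)$ with $m\geq p-1$.

(b) The functor $X\mapsto\St\otimes X^{[1]}$ is fully faithful and sends $T(j)$
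to $T(pj+p-1)$. For $0<i<p$, the Weyl factors of $T(p-1+i)$ are
$\Delta(p-1+i)$ and $\Delta(p-1-i)$.

(c) If $T(j)$ lies in the block of $T(m)$, and $q$ is the least power of $p$ not
dividing $m+1$, then $j+1\equiv\pm(m+1)\pmod{2q}$.

(d) Let $p$ be odd, and call $\lfloor(m+1)/p\rfloor$ the \emph{level} of $m$.
For $0\leq i\leq p-2$ let $\cC_i$ be the category of direct sums of modules
$T(m)$ with $m+1\equiv\pm(i+1)\pmod{2p}$. It has one indecomposable object of
each level. Tensoring with $T(|i-j|)$ and projecting to $\cC_j$ is a
level-preserving equivalence $\cC_i\to\cC_j$.

(e) Let $\Sy_n$ act on $V^{\otimes n}$ by place permutations. The space of weight
$n-2r$ is the permutation module $M^{(n-r,r)}$. If $(n-r,r)$ is $p$-regular, then
$$\Phi_{n-2r}(V^{\otimes n})\cong D^{(n-r,r)},\qquad
[S^{(n-j,j)}:D^{(n-r,r)}]=(T(n-2r):\Delta(n-2j)).$$
As a composition factor, $D^{(n-r,r)}$ occurs only in the $\SL_2$-block component
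of $V^{\otimes n}$ containing $T(n-2r)$. Its multiplicity in weight $j$ is
$\dim T(n-2r)_j$.
\end{rem}

Let $Z$ be the image of $\nu:=\sum_{g\in C_p}g$ on $V^{\otimes p}$, and factor
$\nu$ as $V^{\otimes p}\xrightarrow{\pi}Z\xrightarrow{\iota}V^{\otimes p}$. As
$C_p$ permutes the non-constant basis tensors freely,
$\ch V^{\otimes p}=\ch V^{[1]}+p\ch Z$. So $Z$ has highest weight $p-2$, with
multiplicity $1$, and is tilting.

\begin{lemma}\label{lem:split}
The maps $\pi\otimes\St$ and $\iota\otimes\St$ split. As
$\SL_2\times B$-modules,
$$V^{\otimes pk}\otimes\St\cong\bigoplus_{J\subseteq\{1,\ldots,k\}}FB_J\otimes
Z^{\otimes|J|}\otimes(V^{[1]})^{\otimes(k-|J|)}\otimes\St,$$
where on the right $B$ acts on the factors $FB_J$ only.
\end{lemma}

\begin{proof}
Each composition factor of $V^{\otimes p}$ is tilting or is $V^{[1]}$, and so
becomes tilting when tensored with $\St$. Hence the kernel of $\pi\otimes\St$ and
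the cokernel of $\iota\otimes\St$ are tilting, and both maps split. Choose a
section $s$ of the first and a retraction $r$ of the second. Consider the maps
$g\otimes z\mapsto gs(z)$ and $v\mapsto\sum_g g\otimes r(g^{-1}v)$ between
$FC_p\otimes Z\otimes\St$ and $V^{\otimes p}\otimes\St$. Their composite is an
element of $FC_p\otimes\End_{\SL_2}(Z\otimes\St)$ with augmentation $r\nu s=1$,
so it is invertible. Thus $FC_p\otimes Z\otimes\St$ splits off. A complement has
the character of the simple module $V^{[1]}\otimes\St$, so it is that module,
with $C_p$ acting trivially. This is the case $k=1$, and we iterate.
\end{proof}

\begin{lemma}\label{lem:brauer}
Let $Y$ be tilting, $m=pj+p-1$ and
$N:=\Phi_m(V^{\otimes pk}\otimes\St\otimes Y^{[1]})$. Then
$N(B)\cong\Phi_j(V^{\otimes k}\otimes Y)$ as $F\Sy_k$-modules. If $p=2$ and
$k\geq2$, then also $N(B')\cong N(B)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:split}, $X:=V^{\otimes pk}\otimes\St\otimes Y^{[1]}$ has the
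form $\bigoplus_JFB_J\otimes X_J$ with all $X_J$ tilting, so
$N=\bigoplus_JFB_J\otimes\Phi_m(X_J)$. Checking on each summand, we see that the
$\Sy_k$-equivariant maps $X\leftarrow X^B\to X(B)$ induce isomorphisms
$N^B\cong\Phi_m(X^B)$ and $N(B)\cong\Phi_m(X(B))$. The map
$v_1\otimes\cdots\otimes v_k\mapsto v_1^{\otimes p}\otimes\cdots\otimes
v_k^{\otimes p}$ identifies $(V^{\otimes k})^{[1]}$ with $V^{\otimes pk}(B)$.
So $X(B)\cong\St\otimes(V^{\otimes k}\otimes Y)^{[1]}$, and Remark
\ref{rem:tilt}(b) applies. If $p=2$ and $k\geq2$, then $B'$ has no fixed point on
$B_J$ for $J\neq\emptyset$. Hence the inclusion $N^B\subseteq N^{B'}$ induces
$N(B)\cong N(B')$.
\end{proof}

\section{Two reductions}\label{sec:red}

For any $\lambda=(\lambda_1,\lambda_2)$ put $x:=\lambda_1+1$, $y:=\lambda_2$ and
$m:=\lambda_1-\lambda_2$. Let $\alpha>\beta$ be the residues of $x$ and $y$ in
$\{0,\ldots,q-1\}$, listed in decreasing order. Then $\kappa=(\alpha-1,\beta)$
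and $w=\lfloor x/q\rfloor+\lfloor y/q\rfloor$. Put $c:=|\kappa|$ and
$\mu:=\kappa_1-\kappa_2$. Both $m+1=x-y$ and $\mu+1=\alpha-\beta$ have $p$-part
$p^a$. Define the $F\Sy_{qw}$-module
$$N(\lambda):=\Phi_m(V^{\otimes qw}\otimes T(\mu)).$$
The expansion of $\kappa$ into $p$-restricted partitions is
$\sum_ip^i(\mu_i+\rho_i,\rho_i)$. So by Grabmeier's Theorem \cite{Gr,E2}, the
Young module $Y^\kappa$ has a Sylow $p$-subgroup of $\prod_i(\Sy_{p^i})^{c_i}$ as
a vertex. Its source is trivial.

\begin{prop}\label{prop:core}
Let $\lambda$ be $p$-regular and $H:=\Sy_{qw}\times\Sy_c$. Then
$$N(\lambda)\boxtimes Y^\kappa\mid\res_H(D^\lambda)\quad\text{and}\quad
D^\lambda\mid\ind_H^{\Sy_n}(N(\lambda)\boxtimes Y^\kappa).$$
Hence $D^\lambda$ is relatively $Q$-projective, and has vertex $Q$ if and only if
$N(\lambda)$ is full.
\end{prop}

\begin{proof}
The partition $\kappa$ is $p$-regular. As $2q-(\alpha-\beta)>\alpha+\beta=c+1$,
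Remark \ref{rem:tilt}(c) shows that $\mu$ is the only weight of its block in
$\{0,\ldots,c\}$. So $T(\mu)$ is simple, and its block component in
$V^{\otimes c}$ is $T(\mu)\otimes D^\kappa$. By Remark \ref{rem:tilt}(e),
$D^\kappa=S^\kappa$, and this module occurs in no other two-part Specht module.
It is a summand of $M^\kappa$, and so equals $Y^\kappa$.

Let $\mathcal{O}$ be a complete discrete valuation ring of characteristic $0$
with residue field $F$. Choose an idempotent $z\in\mathcal{O}\Sy_c$ acting as $1$
on $D^\kappa$ and as $0$ on all other simple modules. Then $z$ acts as $1$ on the
Specht lattice $S^\kappa_{\mathcal{O}}$, and kills all other two-part Specht
lattices. So it acts on $S^\lambda_{\mathcal{O}}$ as the projection onto the
$\kappa$-isotypic part, and this action commutes with $H$. Also
$zV^{\otimes c}=T(\mu)\otimes Y^\kappa$, whence
$zD^\lambda\cong N(\lambda)\boxtimes Y^\kappa$.

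The endomorphism $\Tr_H^{\Sy_n}(z)$ of $S^\lambda_{\mathcal{O}}$ is a scalar
$\zeta$. It suffices to show that $\zeta$ is a unit, for then the identity of
$D^\lambda$ factors through $\ind_H^{\Sy_n}(zD^\lambda)$. Taking traces gives
$\zeta f^\lambda=\binom ncf^\kappa f^{\lambda/\kappa}$, where the numbers of
standard tableaux are
$$f^\lambda=\frac{n!\,(x-y)}{x!\,y!},\qquad
f^\kappa=\frac{c!\,(\alpha-\beta)}{\alpha!\,\beta!},\qquad
f^{\lambda/\kappa}=\binom{n-c}{x-\alpha}-\binom{n-c}{x-\beta}.$$
Therefore
$$\zeta=\frac{\alpha-\beta}{x-y}\left(\binom x\alpha\binom y\beta-
\binom x\beta\binom y\alpha\right).$$
The first factor is a unit, and by Lucas's Theorem the second is $\pm1$ modulo
$p$.
\end{proof}

\begin{prop}\label{prop:step}
Let $a,w\geq1$, $k:=qw/p$ and
$\bar\lambda:=(\lfloor x/p\rfloor-1,\lfloor y/p\rfloor)$. Then
$N(\lambda)(B)\cong N(\bar\lambda)$ as $F\Sy_k$-modules, and for $p=2$ also
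$N(\lambda)(B')\cong N(\bar\lambda)$. If $N(\bar\lambda)$ is full, then so is
$N(\lambda)$, and for $p=2$ so is its restriction to $Q_{qw}$.
\end{prop}

\begin{proof}
As $x\equiv y\pmod p$, passing from $\lambda$ to $\bar\lambda$ divides $q$, $m+1$
and $\mu+1$ by $p$, and preserves $w$. Apply Lemma \ref{lem:brauer} with
$Y=T((\mu+1)/p-1)$, and then Lemma \ref{lem:full}(ii).
\end{proof}

\section{The case $a=0$ and $p>2$}\label{sec:odd}

Let $p$ be odd and $\cC:=\cC_0\oplus\cC_{p-2}$. We first consider
$D:=\Phi_m(V^{\otimes pw})$, where $T(m)\in\cC$ has level $\ell\leq w$ and
$m\equiv w\pmod 2$. Here $B=\langle g_1,\ldots,g_w\rangle$. We cut $\res_B(D)$
down by a chain of block projections, a device familiar from \cite{CK}.

\begin{rem}\label{rem:level}
(a) Let $\Gamma$ be the Casimir element of $\mathfrak{sl}_2$, normalised to act on
$\Delta(j)$ as $(j+1)^2$. For a tilting module $X$, let $\pr(X)$ be the
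generalised $1$-eigenspace of $\Gamma$. It is the largest summand of $X$ in $\cC$.
The projection onto it is $f(\Gamma):=(1-(\Gamma-1)^{p-1})^{p^d}$, for any large
$d$.

\medskip
(b) Let $A$ be tilting, with all weights odd and at most $p$. By Weyl's formula,
$\ch(A\otimes\Delta(j))=\sum_i\dim(A_i)\chi(j+i)$, where
$\chi(j)=\ch\Delta(j)$ for $j\geq0$ and $\chi(-j-2)=-\chi(j)$. If $T(j)\in\cC$,
then the only terms surviving under $\pr$ are those with $i=\pm p$ and one with
$i=\pm(p-2)$. The latter has the same level as $j$. So for $Y\in\cC$:
\begin{itemize}
\item If $A_p=0$, then passing from $Y$ to $\pr(A\otimes Y)$ does not raise the
levels of the Weyl factors.
\item If $A=V^{\otimes p}$, then a Weyl factor of level $s$ contributes one factor
of level $s+1$, and otherwise factors of level at most $s$. For $s=0$ it
contributes $p-1$ factors of level $0$.
\item The functor $\Theta:=\pr(Z\otimes-)$ equals $\pr(T(p-2)\otimes-)$ on $\cC$.
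It is a level-preserving equivalence exchanging $\cC_0$ and $\cC_{p-2}$.
\end{itemize}

(c) For $K\subseteq\{1,\ldots,w\}$ with complement $K^c$, let
$X_K:=A_1\otimes\cdots\otimes A_w$, where $A_i=Z$ for $i\in K$ and
$A_i=V^{\otimes p}$ otherwise. Let $\Gamma_J$ denote $\Gamma$ acting on the tensor
product of the factors indexed by $J$. Put
$$e_K:=\prod_{i=1}^wf(\Gamma_{\{1,\ldots,i\}}),\qquad D_K:=\Phi_m(e_KX_K).$$
The factors of $e_K$ are commuting idempotents, and they commute with
$\SL_2\times B$. Thus $e_KX_K=\pr(\cdots\pr(\pr(A_1)\otimes A_2)\cdots\otimes A_w)$,
and $D_\emptyset$ is a summand of $\res_B(D)$.
\end{rem}

\begin{lemma}\label{lem:same}
Let $T(m')\in\cC$ have level $\ell$, with $m'\equiv|K^c|\pmod2$. Then every
indecomposable $FB_{K^c}$-module with vertex $B_{K^c}$ has the same multiplicity
in $D_K$ as in $\Phi_{m'}(V^{\otimes p|K^c|})$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $\End_{\SL_2\times B_{K^c}}(X_K)$ spanned by relative
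traces from proper subgroups of $B_{K^c}$. It acts as zero on the multiplicity
spaces in question. So we may replace $e_K$ by any idempotent congruent to it
modulo $I$.

On a tensor product, $\Gamma-1$ is a sum of $\SL_2$-endomorphisms, one for each
factor and one for each unordered pair of factors. Let $i\in J\setminus K$, and
apply this to the $p$ factors $V$ of $A_i$ together with
$\bigotimes_{j\in J\setminus\{i\}}A_j$. As $p$ is odd, $\langle g_i\rangle$
freely permutes the terms involving a factor of $A_i$. These terms commute with
the other $g_j$. Hence $\Gamma_J-\Gamma_{J\setminus\{i\}}\in I$, and so
$\Gamma_J\equiv\Gamma_{J\cap K}$ for every $J$. Since $f(\Gamma_\emptyset)=1$,
$$e_K\equiv f(\Gamma_{K^c})\prod_{i\in K}f(\Gamma_{K^c\cup\{1,\ldots,i\}})\pmod I.$$
The idempotent on the right has image $\Theta^{|K|}(\pr(V^{\otimes p|K^c|}))$,
and $\Phi_m$ sends this to $\Phi_{m'}(V^{\otimes p|K^c|})$.
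\end{proof}

\begin{lemma}\label{lem:lines}
Let $\ell\geq1$. Then $\nu_KD_\emptyset\cong D_K$ as $FB$-modules. If
$|K|=w-\ell$, this module has dimension $1$. If $|J|>w-\ell$, then
$t_JD_\emptyset=0$.
\end{lemma}

\begin{proof}
Applying $\pi$ and $\iota$ in the places indexed by $K$ factors $\nu_K$ as
$X_\emptyset\to X_K\to X_\emptyset$. Both maps commute with all $\Gamma_J$. Since
$m\geq p-1$, both split after tensoring with $T(m)$, by Lemma \ref{lem:split} and
Remark \ref{rem:tilt}(a). Hence $\Hom_{\SL_2}(T(m),-)$, and with it $\Phi_m$,
turns the first map into a surjection. Dually, $\Phi_m$ turns the second into an
injection. So $\nu_KD_\emptyset\cong D_K$.

If $|K|=w-\ell$, then by Remark \ref{rem:level}(b) the module $e_KX_K$ has one Weyl
factor of level $\ell$ and none of higher level. By parity this factor is
$\Delta(m)$, so $\dim D_K=1$. Finally, $t_J$ factors in the same way through the
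tensor product with $A_i=t_iV^{\otimes p}$ for $i\in J$. These factors have weights
at most $p-2$. So only levels at most $w-|J|$ survive the projections, and
$T(m)$ does not occur if $|J|>w-\ell$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $1\leq s<w$, and let $U$ be an indecomposable $FB$-module. Suppose that
$\nu_KU\neq0$ whenever $|K|=s$, and $t_JU=0$ whenever $|J|>s$. Then $U$ has vertex
$B$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lem:der} applies for some $\xi\neq0$. Choose $i$ with
$\xi(g_i)\neq0$, and $K$ of size $s$ with $i\notin K$. Then $t_i\nu_K$ kills $U$,
and hence so does $\xi(g_i)g_i\nu_K+t_i\partial_\xi(\nu_K)$. As $p\geq3$, the
second term is a multiple of $t_{K\cup\{i\}}$. Thus $\nu_KU=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:odd}
The module $D$ is full. More generally, $N(\lambda)$ is full whenever $p>2$ and
$a=0$.
\end{prop}

\begin{proof}
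If $\ell=w$, then $D$ is trivial. Let $\ell=0$. By Remarks \ref{rem:tilt}(a),(b)
and \ref{rem:level}(b), the functor $\pr(-\otimes V^{\otimes p})$ on $\cC$
multiplies the number of indecomposable summands of level $0$ by $p-2$. So
$\dim D_\emptyset=(p-2)^w$. By Lemma \ref{lem:same}, a complement of $D_\emptyset$
in $\res_B(D)$ is not full, and so has dimension divisible by $p$. Hence
$p\nmid\dim D$, and $D$ is full.

\medskip
Now let $0<\ell<w$ and $s:=w-\ell$. First consider the natural module
$D^{(p\ell+p-1,1)}$, restricted to $\langle g_1,\ldots,g_{\ell+1}\rangle$. It is
killed by $t_it_j$ for $i\neq j$. The image of $\nu_{\{i\}}$ is spanned by the
class $u_i$ of the sum of the points moved by $g_i$, and $\sum_iu_i=0$ is the only
relation among the $u_i$. So every endomorphism acts on all the $u_i$ by one
scalar, and one indecomposable summand contains them all. This summand is full,
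by Lemma \ref{lem:crit}. Let $|K|=s-1$, so that $m'=p\ell+p-2$ in Lemma
\ref{lem:same}. Together with Lemma \ref{lem:lines} we obtain:
\begin{equation}\label{eq:glue}
\nu_KD_\emptyset\text{ has an indecomposable summand killed by no }
\nu_{\{i\}}\text{ with }i\notin K.
\end{equation}

Fix a decomposition of $D_\emptyset$ into indecomposable summands. For each set
$K$ of size $s$, exactly one summand is not killed by $\nu_K$, by Lemma
\ref{lem:lines}. By (\ref{eq:glue}) and the Krull--Schmidt Theorem, two such sets
with $s-1$ common elements give the same summand. Hence all of them give the same
summand $U$. It has vertex $B$, by Lemma \ref{lem:crit}.

By Lemma \ref{lem:same}, $U$ occurs once in $\res_B(D)$, and it is the only
indecomposable summand with vertex $B$ which is killed by no $\nu_K$ with $|K|=s$.
This description is invariant under $P_{pw}$. So $U$ is $P_{pw}$-stable, and $D$
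is full by Lemma \ref{lem:full}(i).

\medskip
Finally, let $\lambda$ be arbitrary with $a=0$, and use the notation of Section
\ref{sec:red}. Then $\mu\leq p-2$, and $m$ has level at most $w$. If $w$ is even,
then $\pr(V^{\otimes pw})\in\cC_0$ and $T(m)\in\cC_\mu$. If $w$ is odd, they lie in
$\cC_{p-2}$ and $\cC_{p-2-\mu}$, respectively. By Remark \ref{rem:tilt}(d), the
summand $\Phi_m(\pr(V^{\otimes pw})\otimes T(\mu))$ of $N(\lambda)$ is isomorphic
to one of the modules $D$ just considered.
\end{proof}

\section{The case $a=0$ and $p=2$}\label{sec:even}

Let $p=2$, $n=2k$, $h:=k-1$ and $D:=D^{(n-r,r)}$, where $1\leq r\leq h$. Here
$\kappa$ is empty, so $N((n-r,r))=D$.

\begin{rem}\label{rem:sp}
(a) Let $\gamma_1,\ldots,\gamma_n$ be the permutation basis of $M^{(n-1,1)}$. The
standard bilinear form induces a symplectic form on $W:=D^{(n-1,1)}$. For
$u\in W$ define $X_u\in\mathfrak{sp}(W)$ by $X_u(v)=(v,u)u$. The transposition
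$(i,j)$ acts on $W$ as $1+X_u$, where $u$ is the class of $\gamma_i+\gamma_j$.
Let $u_i$ be the class of $\gamma_{2i-1}+\gamma_{2i}$, so that
$u_k=u_1+\cdots+u_h$. Choose a symplectic basis
$u_1,\ldots,u_h,u_1^*,\ldots,u_h^*$, where $u_i$ has weight $\varepsilon_i$ and
$u_i^*$ has weight $-\varepsilon_i$.

By a theorem of Gow and Kleshchev \cite{GK}, $D$ is the restriction to $\Sy_n$ of
the simple $\mathrm{Sp}(W)$-module of highest weight
$\varepsilon_1+\cdots+\varepsilon_r$. This is the head of the submodule of
$\bigwedge^rW$ generated by $u_1\wedge\cdots\wedge u_r$. As $X_u$ has rank $1$,
transpositions act on $\bigwedge^rW$, and hence on $D$, as $1+X_u$ as well. So
$t_i$ acts as $X_{u_i}$, and on $D$ we have
\begin{equation}\label{eq:tk}
t_k=\sum_{i\leq h}t_i+\sum_{i<j\leq h}t_{ij}.
\end{equation}
Here $t_{ij}=t_{ji}$ is the root vector $v\mapsto(v,u_i)u_j+(v,u_j)u_i$, of weight
$\varepsilon_i+\varepsilon_j$.

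\medskip
(b) Give each $\varepsilon_i$ degree $1$. Then $D=D_{-r}\oplus\cdots\oplus D_r$,
and all of $t_1,\ldots,t_k$ have degree $2$. Moreover,
$D_r=\bigwedge^r\langle u_1,\ldots,u_h\rangle$ and
$D_{-r}=\bigwedge^r\langle u_1^*,\ldots,u_h^*\rangle$.

The exterior algebra of $W$ is semisimple for
$G_0:=\prod_{i\leq h}\SL(\langle u_i,u_i^*\rangle)$. Hence $D=\bigoplus_JD[J]$,
summed over the $J\subseteq\{1,\ldots,h\}$ with $|J|\leq r$, where $D[J]$ is a sum
of copies of $V_J:=\bigotimes_{i\in J}\langle u_i,u_i^*\rangle$. As a module for
$\langle g_1,\ldots,g_h\rangle$ we have $V_J\cong FB_J$, generated by the lowest
weight vector $v_J$, of degree $-|J|$.
\end{rem}

\begin{prop}\label{prop:even}
Let $r\leq k-2$ and $k\geq4$. Then $\res_{B'}(D)$ is indecomposable with vertex
$B'$. The restrictions of $D$ to $Q_n$ and to $P_n$ are indecomposable and full.
\end{prop}

\begin{proof}
Let $A:=B'\cap\langle g_1,\ldots,g_h\rangle$. Let $J,J'\subseteq\{1,\ldots,h\}$
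have size at most $r$, so that their complements $I,I'$ are non-empty. Then $A$
maps onto $B_J$, and $\Rad^i(FA)v_J$ is the part of $V_J$ of degree at least
$2i-|J|$.

An $FA$-homomorphism $V_J\to V_{J'}$ sends $v_J$ to a vector fixed by $A\cap B_I$.
The image of this group in $B_{J'}$ has rank $d=|J'\setminus J|$ if
$I\not\subseteq J'$, and rank $d=|J'\setminus J|-1$ if $I\subseteq J'$. Its fixed
vectors lie in $\Rad^d(FB_{J'})v_{J'}$. So the homomorphism raises degrees by at
least
\begin{equation}\label{eq:deg}
|J\setminus J'|+|J'\setminus J|\quad\text{if }I\not\subseteq J',\qquad\qquad
|I|+|I'|-2\quad\text{if }I\subseteq J'.
\end{equation}

Now let $\varphi\in\End_{FB'}(D)$. By (\ref{eq:deg}), $\varphi$ has no component of
negative degree. Its component $\psi$ of degree $0$ therefore commutes with the
lowest component $t_i+t_j$ of $1+g_ig_j$, for all $i,j\leq k$. We show that $\psi$
is a scalar. Then $\varphi$ is a scalar plus a nilpotent map, so that
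$\res_{B'}(D)$ is indecomposable.

\medskip
We claim first that $\psi$ preserves the lowest weight space of every $D[J]$. This
follows from (\ref{eq:deg}), except when $|J|=r=h-1$. In that case $\psi$ preserves
both $D^1:=\bigoplus_{|J|=r}D[J]$ and $D^2:=\bigoplus_{|J|<r}D[J]$, since they are
generated by their lowest weight vectors under
$\mathcal{H}:=\langle t_i+t_j\mid i,j\leq h\rangle_F$. The vectors
$v_j:=\bigwedge_{i\neq j}u_i^*$ form a basis of $D_{-r}$, and multiplication
identifies $\mathcal{H}\otimes D_{-r}$ with $D^1\cap D_{2-r}$. We have $t_jv_j=0$
and $t_{ij}v_j=t_jv_i$, while $t_{il}v_j\in D^2$ for $j\notin\{i,l\}$. So
(\ref{eq:tk}) gives
$$(t_1+t_k)v_j\equiv(t_1+t_j)v_j+\sum_{i\leq h}(t_i+t_j)(v_i+v_j)\pmod{D^2}.$$
Taking the coefficient of $t_l$ in $\mathcal{H}$, for $l\leq h$, yields an
endomorphism of $D_{-r}$ commuting with $\psi$. Up to adding a scalar, it is
$$\Xi_l:\quad v_j\mapsto v_l\ \ (j\neq l),\qquad v_l\mapsto v+hv_l,\qquad
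\text{where }v:=v_1+\cdots+v_h.$$
Its image is $\langle v_l,v\rangle$. As $h\geq3$, these planes intersect in
$\langle v\rangle$, so $v$ is an eigenvector of $\psi$. Then each $\Xi_lv=v+v_l$ is
an eigenvector with the same eigenvalue. Thus $\psi$ is a scalar on $D_{-r}$, which
proves the claim.

Since $\psi$ commutes with $\mathcal{H}$, it now follows that $\psi$ acts on each
$D[J]$ through the multiplicity space of $V_J$. So it commutes with $G_0$ and its
Lie algebra. In particular it preserves weights and commutes with $t_1$. Hence it
commutes with $t_k$, with the weight components $t_{ij}$ of $t_k$, and with their
$G_0$-conjugates. Together with the Lie algebra of $G_0$, these span
$\mathfrak{sp}(W)$. So $\psi$ commutes with all transpositions, and is a scalar by
Schur's Lemma.

\medskip
To find the vertex, we show that the operators $t_J$, for
$J\subseteq\{1,\ldots,k\}$ of size $r$, are linearly independent on $D$. Identify
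$\langle u_1^*,\ldots,u_h^*\rangle$ with the vectors of coordinate sum $0$ in
$F^k$, via $v\mapsto((v,u_i))_i$. For $\eta\in D_{-r}\subseteq\bigwedge^rF^k$ let
$\eta_J$ be its $J$-coordinate. The natural pairing of $D_r$ with $D_{-r}$ gives
$(t_J\eta,\eta')=\eta_J\eta'_J$. Given $J$, choose distinct $j,l\notin J$, and put
$\eta:=\bigwedge_{i\in J}(e_i+e_j)$ and $\eta':=\bigwedge_{i\in J}(e_i+e_l)$, where
the $e_i$ are the unit vectors. Then $\eta_{J'}\eta'_{J'}\neq0$ exactly for
$J'=J$, which proves independence.

Consequently $\Rad^r(FR)D\neq0$ for every subgroup $R\leq B$ of rank at least $r$.
This applies to the maximal subgroups of $B'$, which have rank $k-2$. If
$\res_{B'}(D)$ were induced from one of them, then $\Rad^{r+1}(FB')D\neq0$, which
the grading forbids. So the vertex is $B'$. The last assertion follows from Lemma
\ref{lem:full}(i).
\end{proof}

We also need a weak form of the results of \cite{DK}, and include a proof.

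\begin{lemma}\label{lem:spin}
Let $k\geq1$, and let $R\leq P_{2k}$ be a vertex of $D=D^{(k+1,k-1)}$. If
$R\neq P_{2k}$, then $R$ has index $2$ and contains no transposition.
\end{lemma}

\begin{proof}
We may assume that $k\geq2$. As $\dim D=2^h$ by \cite{B}, we have
$D=V_{\{1,\ldots,h\}}$, and all $t_{ij}$ act as zero. By (\ref{eq:tk}),
$\res_B(D)\cong FB/(\theta)$ with $\theta:=t_1+\cdots+t_k$. This module is
indecomposable. So we may assume that $\res_{P_{2k}}(D)$ is induced from $R$.
Mackey's formula shows that $P_{2k}=RB$, and that $\res_B(D)$ is induced from
$R\cap B$. If $\xi\neq0$ vanishes on $R\cap B$, then
$\partial_\xi\theta=\sum_i\xi(g_i)(1+t_i)$ lies in $(\theta)$, by Lemma
\ref{lem:der}. Reducing modulo $\Rad^2(FB)$ shows that all $\xi(g_i)$ are equal.
So $R\neq P_{2k}$ forces $R\cap B=B'$. As all transpositions of $P_{2k}$ lie in
$B\setminus B'$, the assertion follows.
\end{proof}

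\section{The case $p=2$ and $m\in\{3,5\}$}\label{sec:small}

Let $p=2$ and $w\geq1$, with the notation of Section \ref{sec:red}. Now $\St=V$,
$T(3)=V\otimes V^{[1]}$ and $V^{\otimes3}\cong T(3)\oplus V\oplus V$.

\begin{prop}\label{prop:five}
If $m=5$, then $\res_{\Al_n}(D^\lambda)$ has vertex $Q_{4w}$, and $N(\lambda)$ is
full.
\end{prop}

\begin{proof}
Here $Q=P_{4w}$, so the simple module $\res_{\Al_n}(D^\lambda)$ has a vertex
$R\leq Q_{4w}$. By Proposition \ref{prop:step}, both $N(\lambda)(B)$ and
$N(\lambda)(B')$ are isomorphic to $D^{(w+1,w-1)}$. Let $\bar R\leq P_{2w}$ be a
vertex of the latter. By Lemma \ref{lem:full}(ii), $R$ contains a conjugate of
$B'\rtimes\bar R$.

Assume that $R\neq Q_{4w}$. By Lemma \ref{lem:spin}, $R$ is then conjugate to
$B'\rtimes\bar R$, and $\bar R$ contains no transposition. So every element of
$B'\rtimes\bar R$ moving only four points lies in $B'$. In particular $R$ contains
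no conjugate of $Q_4$, which is transitive on four points. But $V$ is a summand of
$V^{\otimes(n-4)}$, so the trivial module $\Phi_5(V^{\otimes4}\otimes V)$ is a
summand of $\res_{\Sy_4}(D^\lambda)$. This is a contradiction.

Thus a vertex of $D^\lambda$ contains a conjugate of $Q_{4w}$. It also contains a
conjugate of $B$, since $N(\lambda)(B)\neq0$. So it is conjugate to $P_{4w}$, and
$N(\lambda)$ is full by Proposition \ref{prop:core}.
\end{proof}

For $m=3$ we begin with $w=1$.

\begin{lemma}\label{lem:eight}
Let $B=\langle g_1,\ldots,g_4\rangle$. The $FP_8$-module
$\Phi_3(V^{\otimes8}\otimes T(3))$ has an indecomposable summand $S$ with vertex
$P_8$ and $S(B)\neq0$.
\end{lemma}

\begin{proof}
The restriction of $D^{(7,4)}$ to $\Sy_8$ is the sum of this module and two copies
of $\Phi_3(V^{\otimes8}\otimes V)$. By Lemma \ref{lem:brauer}, the latter has Brauer
quotient $\Phi_1(V^{\otimes4})=0$. So it suffices to find $S$ in
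$\res_{P_8}(D^{(7,4)})$.

For a set $\Lambda$ of even size, let $\sigma_\Lambda\in F\Lambda$ be the sum of its
elements, let $\epsilon$ be the augmentation, and put
$H(\Lambda):=\ker(\epsilon)/\langle\sigma_\Lambda\rangle$. Let $\Omega$ be the set
of $4$-subsets of $\{1,\ldots,11\}$. The block component of $V^{\otimes11}$
containing $T(3)$ involves just $T(3)$ and $T(11)$, and $\dim T(11)_3=2$. By Remark
\ref{rem:tilt}(e), $F\Omega=Y\oplus Y'$, where $Y$ has composition factors
$F,F,D^{(7,4)}$, and $Y'$ has no trivial composition factor. Hence
$H(\Omega)\cong D^{(7,4)}\oplus Y'$. As $P_8$ has no fixed point on $\Omega$, the
module $Y'$ is not full on $P_8$. So it suffices to find $S$ in $H(\Omega)$.

\medskip
Call $\{1,2,3,4\}$ and $\{5,6,7,8\}$ the halves, and the supports of
$g_1,\ldots,g_4$ the pairs. Let $K$ be the subgroup of index $2$ in $P_8$ fixing
both halves. Consider three $P_8$-orbits, indexed by their sizes: $\Omega_2$
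consists of the halves, $\Omega_4$ of the unions of one pair from each half, and
$\Omega_{16}$ of the transversals of the four pairs. Let $\Lambda$ be their union.

Let $\omega\in\Omega\setminus\Lambda$. If $\omega$ meets each half in one point,
then its stabiliser is properly contained in that of an element of $\Omega_4$.
Otherwise its stabiliser is properly contained in $K$. So there is a $P_8$-map
$\tau:\Omega\setminus\Lambda\to\Lambda$ with fibres of even size. Let $\tau_*$ be
its linear extension and $\tau^*$ the transpose, so that $\tau_*\tau^*=0$. Then
$F\Omega$ is the direct sum of the graphs of $\tau^*$ and $\tau_*$. The first is
isomorphic to $F\Lambda$, compatibly with $\sigma$ and $\epsilon$, and the second
lies in $\ker(\epsilon)$. Hence $H(\Lambda)$ is a summand of $H(\Omega)$.

\medskip
Fix $\omega_0\in\Omega_2$. The classes of $\omega+\omega_0$, for
$\omega\in\Omega_4\cup\Omega_{16}$, form a basis of $H(\Lambda)$. This identifies
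$H(\Lambda)$ with $F\Omega_4\oplus F\Omega_{16}$ as an $FK$-module. Writing
$\sigma_i:=\sigma_{\Omega_i}$, an element $g\in P_8\setminus K$ acts by
\begin{equation}\label{eq:twist}
v\mapsto gv+\epsilon(v)(\sigma_4+\sigma_{16}).
\end{equation}
Moreover $\res_B(H(\Lambda))\cong F^4\oplus FB$. Write $H(\Lambda)=S\oplus S'$, where
$S$ is indecomposable and $FB\mid\res_B(S)$.

Assume that $S(B)=0$. Then $S'$ is a complement to $\langle\sigma_{16}\rangle$ in
$H(\Lambda)^B=F\Omega_4\oplus\langle\sigma_{16}\rangle$. As $K$ is transitive on
$\Omega_4$, we get $S'=\{v+b\epsilon(v)\sigma_{16}\mid v\in F\Omega_4\}$ for some
$b\in F$. But (\ref{eq:twist}) changes $b$ to $b+1$, a contradiction. So
$S(B)\neq0$, which excludes case (a) of Remark \ref{rem:green}. Case (b) is excluded
because $FB$ occurs exactly once in $\res_B(S)$. Hence $S$ has vertex $P_8$.
\end{proof}

\begin{prop}\label{prop:three}
If $m=3$, then $N(\lambda)$ is full.
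\end{prop}

\begin{proof}
Here $N:=N(\lambda)=\Phi_3(V^{\otimes8w}\otimes T(3))$. Let
$P:=P_{8w}=B\rtimes P_{4w}$, and let $\bar B$ be generated by the transpositions of
$P_{4w}$. We have $N(B)\cong\Phi_1(V^{\otimes4w}\otimes V)$. By Lemma
\ref{lem:split}, its restriction to $\bar B$ is
$\bigoplus_JF\bar B_J\otimes\Phi_0(V^{\otimes(2w-|J|)})$. This is the
indecomposable module $F\bar B$, since $\Phi_0(V^{\otimes i})=0$ for $i>0$. So
$\res_P(N)=U\oplus U'$, with $U$ indecomposable, $U(B)=N(B)$ and $U'(B)=0$.

Assume that $U$ is induced from a maximal subgroup $R<P$. By Remark
\ref{rem:green}, $B\leq R$ and $N(B)$ is induced from $R/B$. Hence
$\bar B\not\leq R/B$. The preimage of $\bar B$ lies in the natural subgroup
$(P_8)^w$ of $P$, so one of its factors $P_8$ is not contained in $R$. Put
$P_0:=P_8B=P_8\times(\Sy_2)^{4w-4}$ for this factor. Then $\res_{P_0}(U)$ is induced
from $P_0\cap R$, and is not full.

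By Lemma \ref{lem:split}, $V^{\otimes(8w-8)}\otimes T(3)$ has a summand
$V\otimes(V^{\otimes(4w-3)})^{[1]}$, and hence a summand $T(3)$, on which
$(\Sy_2)^{4w-4}$ acts trivially. So $S\boxtimes F\mid\res_{P_0}(N)$, with $S$ as in
Lemma \ref{lem:eight}. This summand has vertex $P_0$. Its Brauer quotient at $B$ is
non-zero, so it is a summand of $\res_{P_0}(U)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

(i) By Proposition \ref{prop:core}, we have to show that $N(\lambda)$ is full. This
is clear if $w=0$ or $\lambda_2=0$, as $N(\lambda)$ is then trivial. Otherwise we
use induction on $a$. For $a=0$ apply Propositions \ref{prop:odd} and
\ref{prop:even}, or \cite[Thm. 9.1]{DM} if $p=2$ and $\lambda=(5,1)$. Let $a\geq1$.
If $p=2$ and $m\in\{3,5\}$, apply Propositions \ref{prop:three} and
\ref{prop:five}. In all other cases $\bar\lambda$ satisfies the hypothesis of the
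theorem, with $a-1$ in place of $a$, and Proposition \ref{prop:step} applies.

\medskip
(ii) and (iii). Let $p$ be odd. Then $\Al_n$ has index prime to $p$, so the simple
summands have the same vertices as $D^\lambda$, up to $\Sy_n$-conjugacy. By the
Frattini argument $Q$ is normalised by an odd permutation, so $Q$ itself is a
vertex.

Let $p=2$. By Mackey's formula, a vertex of $\res_{\Al_n}(D^\lambda)$ has order at
most $|Q\cap\Al_n|$. So it suffices to show that $D^\lambda$ is full on
$Q\cap\Al_n$. We may assume that $\lambda_2>0$ and $Q\neq1$. For $a=0$ apply
Proposition \ref{prop:even}, which also gives (iii). For $a=1$ we have $Q=P_{4w}$,
and we apply Proposition \ref{prop:five} if $m=5$, and Proposition \ref{prop:step}
if $m\geq9$.

Finally, let $a\geq2$. By (i) and Proposition \ref{prop:core}, $\res_Q(D^\lambda)$
has a summand $S\boxtimes F$, where $S$ is an indecomposable $FP_{qw}$-module with
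vertex $P_{qw}$. As $\mu=2^a-1$, we have $c_1\geq1$. So $Q$ contains a transposition
in the factor complementary to $P_{qw}$, and $Q\cap\Al_n$ projects onto $P_{qw}$.
The restriction of $S\boxtimes F$ to $Q\cap\Al_n$ is the inflation of $S$ along
this projection, and therefore has vertex $Q\cap\Al_n$.\qed

\begin{thebibliography}{MM}
\bibitem[B]{B} D. J. Benson, Spin modules for symmetric groups, J. London Math.
Soc. 38 (1988), 250--262.
\bibitem[Br]{Br} M. Brou\'e, On Scott modules and $p$-permutation modules: an
approach through the Brauer morphism, Proc. Amer. Math. Soc. 93 (1985), 401--408.
\bibitem[CK]{CK} J. Chuang, R. Kessar, Symmetric groups, wreath products, Morita
equivalences, and Brou\'e's abelian defect group conjecture, Bull. London Math.
Soc. 34 (2002), 174--185.
\bibitem[D]{D} S. Danz, On vertices of completely splittable modules for symmetric
groups and simple modules labelled by two part partitions, J. Group Theory 12
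(2009), 351--385.
\bibitem[DE]{DE} S. Danz, K. Erdmann, The vertices of a class of Specht modules and
simple modules for symmetric groups in characteristic 2, Algebra Colloq. 19 (2012),
987--1016.
\bibitem[DG]{DG} S. Danz, E. Giannelli, Vertices of simple modules of symmetric
groups labelled by hook partitions, J. Group Theory 18 (2015), 313--334.
\bibitem[DK]{DK} S. Danz, B. K\"ulshammer, The vertices and sources of the basic
spin module for the symmetric group in characteristic 2, J. Pure Appl. Algebra 213
(2009), 1264--1282.
\bibitem[DM]{DM} S. Danz, J. M\"uller, The vertices and sources of the natural
simple module for the alternating group in even characteristic, arXiv:0909.0830.
\bibitem[E1]{E1} K. Erdmann, Symmetric groups and quasi-hereditary algebras, in:
Finite dimensional algebras and related topics, Kluwer, 1994, 123--161.
\bibitem[E2]{E2} K. Erdmann, Young modules for symmetric groups, J. Aust. Math.
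Soc. 71 (2001), 201--210.
\bibitem[GK]{GK} R. Gow, A. Kleshchev, Connections between the representations of
the symmetric group and the symplectic group in characteristic 2, J. Algebra 221
(1999), 60--89.
\bibitem[Gr]{Gr} J. Grabmeier, Unzerlegbare Moduln mit trivialer Youngquelle und
Darstellungstheorie der Schuralgebra, Bayreuth. Math. Schr. 20 (1985), 9--152.
\bibitem[Ja]{Ja} J. C. Jantzen, Representations of algebraic groups, 2nd ed., Amer.
Math. Soc., 2003.
\bibitem[K]{K} R. Kn\"orr, On the vertices of irreducible modules, Ann. of Math.
110 (1979), 487--499.
\bibitem[MZ]{MZ} J. M\"uller, R. Zimmermann, Green vertices and sources of simple
modules of the symmetric group labelled by hook partitions, Arch. Math. 89 (2007),
97--108.
\bibitem[NT]{NT} H. Nagao, Y. Tsushima, Representations of finite groups, Academic
Press, 1989.
\end{thebibliography}

\end{document}
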